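# Prime spectra without Kaplansky's condition: noncommutative analogues of Hochster's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Facchini, Finocchiaro and Janelidze gave sufficient conditions for the spectrum of a multiplicative lattice to be spectral, and asked whether their weak Kaplansky condition can be dropped. We show that it cannot, even for local rings, and we determine which second countable spaces and which metrizable spaces occur without it. In particular, the prime spectra of countable associative rings are exactly the quasi-Polish spaces. We also prove that every compact Hausdorff space is the prime spectrum of a unital ring.

## 1. Introduction

A *multiplicative lattice* is a complete lattice $L$ with a product satisfying $xy\le x\wedge y$. An element $p\ne1$ is *prime* if $xy\le p$ implies $x\le p$ or $y\le p$. The primes form a sober space $\operatorname{Spec}L$ with open sets $D(x)=\{p:x\not\le p\}$ [FFJ, Lemma 2.6]. Write $\sqrt x$ for the meet of the primes above $x$. Then
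$$D(xy)=D(x)\cap D(y),\qquad D\Big(\bigvee x_i\Big)=\bigcup D(x_i),\qquad \sqrt x=\sqrt y\iff D(x)=D(y).$$

Call $L$ *admissible* if it is algebraic and its product distributes over binary joins on both sides. The product is then monotone. Examples are the two-sided ideals of a ring, and the congruences of an algebra in a congruence modular variety. Rings are associative, and unital only when stated. Compact spaces need not be Hausdorff.

### Previous results

Hochster [Ho] proved that the spectra of commutative unital rings are exactly the spectral spaces. The main theorem of [FFJ] generalizes one direction of this, as well as a theorem of Kaplansky on noncommutative rings.

**Theorem** [FFJ, Theorem 7.7]. *$\operatorname{Spec}L$ is spectral if*

- (a) *$L$ is admissible and $1$ is compact;*
- (b) *$x^2$ is compact whenever $x$ is (the weak Kaplansky condition);*
- (c) *for all compact $x,y$ there is a compact $c$ with $\sqrt c=\sqrt{xy}$.*

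Whether (b) can be omitted is asked in [FFJ, 12.7(d)].

Klep and Tressl [KT] had constructed a von Neumann regular ring with non-spectral spectrum. Later work includes the following.

- Georgescu [G] extended Belluce's theory of quasi-commutative rings to semidegenerate congruence modular varieties.
- Facchini and Finocchiaro [FF] related $m$-systems in admissible lattices to compact subsets of the spectrum.
- De Deyn and Miller [DM, Theorem B] characterized when the principal semiprime ideals of a monoidal triangulated category form the lattice of compact elements of a coherent frame. Their two conditions are counterparts of (b) and (c), and they show that the counterpart of (b) is not automatic.

These results do not describe which spaces occur when spectrality fails, and I know of no earlier classification of this kind.

### New results

Give $\mathcal P(\mathbb N)$ the topology with basic open sets $\{A:s\subseteq A\}$, $s$ finite. A space is *quasi-Polish* [dB] if it is homeomorphic to a $\mathbf\Pi^0_2$ subset of $\mathcal P(\mathbb N)$, that is, to a set
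$$\{A\subseteq\mathbb N:\ A\in U_i\Rightarrow A\in V_i\text{ for all }i\in\mathbb N\}\qquad(U_i,V_i\text{ open}).\tag{1}$$
All Polish spaces and all second countable locally compact sober spaces are quasi-Polish.

**Theorem A.** *Let $k$ be a field and $X$ a second countable space. The following are equivalent.*

1. *$X\cong\operatorname{Spec}L$ for an admissible $L$.*
2. *$X\cong\operatorname{Spec}L$ for an $L$ satisfying (a) and (c).*
3. *$X$ is the prime spectrum of a ring.*
4. *$X$ is the prime spectrum of a locally nilpotent $k$-algebra of countable dimension.*
5. *$X$ is quasi-Polish.*

*The same holds for metrizable $X$ of any weight, with "completely metrizable" in 5 and no dimension bound in 4.*

In particular, the prime spectra of countable rings are exactly the quasi-Polish spaces. For arbitrary spaces we have an upper and a lower bound. The completeness notion in the next statement is recalled in Section 2.

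**Theorem B.** *The spectrum of every admissible lattice is compactly Choquet-complete. Every $G_\delta$ subspace of a locally compact sober space is the spectrum of a lattice satisfying (a) and (c).*

For unital rings the picture changes.

**Theorem C.**

1. *A Hausdorff space is the prime spectrum of a unital ring if and only if it is compact. The ring can be taken to be an algebra over any given field.*
2. *A second countable space is the prime spectrum of a unital local ring if and only if it is quasi-Polish and has a point belonging to every nonempty closed set.*
3. *Some compact $T_1$ quasi-Polish space is not the prime spectrum of any unital ring.*

Part 1 concerns the space of all prime ideals. For commutative rings, a Hausdorff prime spectrum is always totally disconnected.

Finally, we put Theorem 7.7 in necessary and sufficient form and answer the question of [FFJ].

**Theorem D.** *For admissible $L$, the space $\operatorname{Spec}L$ is spectral if and only if there is a set $S$ of compact elements such that*

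- (a′) *every radical element is the radical of a join of elements of $S$, and $\sqrt e=1$ for some $e\in S$;*
- (b′) *for each $a\in S$ there is $c\in S$ with $c\le a^2$ and $\sqrt c=\sqrt a$;*
- (c′) *for all $a,b\in S$ there is $c\in S$ with $\sqrt c=\sqrt{ab}$.*

*There is a countable unital local ring whose ideal lattice satisfies (a) and (c) and whose spectrum is not spectral.*

Theorem 7.7 follows by taking for $S$ all compact elements. The criterion in Theorem D is elementary and close in spirit to [G, DM]. The main work lies in the ring constructions of Sections 4 and 5.

## 2. Necessary conditions

Let $L$ be admissible. An *$m$-sequence* is a sequence $(a_n)$ of compact elements with $a_{n+1}\le a_n^2$. The next lemma is the classical $m$-sequence argument; compare [FFJ, Theorem 6.17] and [FF].

**Lemma 2.1.** *Let $(a_n)$ be an $m$-sequence and $K=\bigcap_nD(a_n)$. Every open cover of $K$ has a finite subfamily covering some $D(a_n)$.*

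*Proof.* Let the cover be $(D(y_i))$ and put $y=\bigvee y_i$. Since each $a_n$ is compact, it suffices to show that $a_n\le y$ for some $n$.

Otherwise Zorn's lemma gives $p\ge y$ maximal subject to $a_n\not\le p$ for all $n$. In particular $p\neq 1$. If $x,z\not\le p$, some $a_n$ lies below both $p\vee x$ and $p\vee z$. Then
$$a_{n+1}\le(p\vee x)(p\vee z)\le p\vee xz,$$
so $xz\not\le p$. Thus $p$ is a prime in $K\setminus D(y)$, a contradiction. ∎

*Proof of the criterion in Theorem D.* Suppose $S$ is given. By (b′), each $a\in S$ starts an $m$-sequence with $D(a_n)=D(a)$ for all $n$. So $D(a)$ is compact by Lemma 2.1. By (a′) and (c′), these sets form a base that contains the whole space and is closed under binary intersections. The space is sober, hence spectral.

Conversely, let the spectrum be spectral, and let $S$ consist of the compact $a$ with $D(a)$ compact. Every $x\in L$ is a directed join of compact elements. Hence, whenever $D(x)$ is compact, there is $c\in S$ with $c\le x$ and $D(c)=D(x)$. Apply this to all compact open sets, and in particular to $x=1$, $a^2$ and $ab$ for $a,b\in S$. This gives (a′), (b′) and (c′). ∎

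In round $n$ of the *strong Choquet game*, player $\beta$ chooses an open set $V_n$, contained in $U_{n-1}$ if $n>0$, and a point $p_n\in V_n$. Player $\alpha$ answers with an open $U_n$ such that $p_n\in U_n\subseteq V_n$. A space is *compactly Choquet-complete* [BGJL] if $\alpha$ has a strategy making $(U_n)$ a neighbourhood base of a nonempty compact set $K=\bigcap U_n$.

**Proposition 2.2.** *$\operatorname{Spec}L$ is compactly Choquet-complete. If it is metrizable, it is completely metrizable.*

*Proof.* Write $V_n=D(v_n)$. Player $\alpha$ chooses compact elements $a_0\le v_0$ and $a_n\le v_n(a_{n-1}^2)$ with $p_n\in D(a_n)$, and plays $U_n=D(a_n)$. This is possible because $L$ is algebraic. By Lemma 2.1, $K$ is compact and the $U_n$ form a neighbourhood base of it. The same lemma, applied to the empty cover, shows that $K\neq\emptyset$.

The last assertion follows from Choquet's theorem [C]: a metrizable space in which $\alpha$ can ensure $\bigcap U_n\ne\emptyset$ is completely metrizable. ∎

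The next argument is akin to Heckmann's treatment of countably presented locales [He].

**Proposition 2.3.** *If $X=\operatorname{Spec}L$ is second countable, it is quasi-Polish.*

*Proof.* Every open subset of $X$ is Lindelöf. Closing off in countably many steps, we find a countable set $S$ of compact elements such that the $D(a)$, $a\in S$, form a base and
$$D(a)\cap D(b)=\bigcup\{D(c):c\in S,\ c\le ab\}\qquad(a,b\in S).$$
The map $p\mapsto F_p=\{a\in S:p\in D(a)\}$ embeds $X$ in $\mathcal P(S)$. Every $F=F_p$ satisfies:

- (i) $F\ne\emptyset$;
- (ii) if $a\in F$ and $D(a)\subseteq D(b_1)\cup\dots\cup D(b_m)$, with $m\ge0$ and $b_j\in S$, then some $b_j\in F$;
- (iii) if $a,b\in F$, then some $c\in F$ satisfies $c\le ab$.

These are countably many conditions of the form (1). It remains to show that every $F$ satisfying them equals some $F_p$.

Put $C=X\setminus\bigcup_{b\in S\setminus F}D(b)$. By (iii), any $a\in F$ starts an $m$-sequence in $F$. If $D(a)$ missed $C$, Lemma 2.1 would contradict (ii). Therefore
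$$F=\{a\in S:D(a)\cap C\ne\emptyset\}.$$
By (i) and (iii), the closed set $C$ is nonempty and irreducible. Its generic point $p$ satisfies $F_p=F$. ∎

## 3. Realization by lattices

**Lemma 3.1.** *Every admissible $L$ has the same spectrum as a lattice satisfying (a) and (c).*

*Proof.* Let $L'$ consist of the pairs $(x,A)$ with $x\in L$ and $A\subseteq{\downarrow}x$, ordered componentwise, together with a new top $\top$. Joins of pairs are computed componentwise. The following elements are compact and generate $L'$ under joins: $\top$; the pairs $(c,\emptyset)$ with $c$ compact; and the pairs $(a,\{a\})$ with $a\in L$ arbitrary.

Put $\pi(x,A)=x$ and $\pi(\top)=1$, and define $\xi\eta=(\pi(\xi)\pi(\eta),\emptyset)$. Since $\pi$ preserves joins, $L'$ satisfies (a).

If $(p,A)$ is prime, then $A={\downarrow}p$, because $(p,{\downarrow}p)^2\le(p,A)$. Also $p\ne1$, since otherwise $\top^2\le(p,A)$. For $p\ne1$ we have $\xi\le(p,{\downarrow}p)$ if and only if $\pi(\xi)\le p$. So $p\mapsto(p,{\downarrow}p)$ identifies the two spectra, with $D(\xi)=D(\pi(\xi))$.

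Every open set now has the form $D((a,\{a\}))$, which gives (c). ∎

*Proof of Theorem B.* The first assertion is Proposition 2.2. For the second, let $Y$ be locally compact and sober, and let $X=\bigcap W_n$ with $W_0\supseteq W_1\supseteq\cdots$ open.

For open sets write $V\ll U$ if some compact set lies between $V$ and $U$. Then ${\Downarrow}U=\{V:V\ll U\}$ is an ideal of the lattice $\mathcal O(Y)$ of open sets. By local compactness its union is $U$, and ${\Downarrow}(U\cup U')={\Downarrow}U\vee{\Downarrow}U'$. For an ideal $I$ write $|I|=\bigcup I$; then ${\Downarrow}|I|\subseteq I$.

Let $L$ be the lattice of increasing sequences $I=(I_n)_{n\ge0}$ of ideals of $\mathcal O(Y)$, with product
$$(IJ)_n=\bigvee_{m<n}{\Downarrow}\big(W_m\cap|I_m|\cap|J_m|\big).$$
Let $[U,n]$ be the sequence equal to $\{\emptyset\}$ before position $n$ and to ${\downarrow}U$ from then on. These elements are compact and generate $L$. By the preceding paragraph, $L$ is admissible.

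For $x\in X$, let $p_x$ be the constant sequence $\{U:x\notin U\}$. Then $I\not\le p_x$ if and only if $x\in|I_m|$ for all large $m$. It follows that $p_x$ is prime.

Conversely, let $(P_n)$ be prime. We have
$$[U,n]\,[U',n]=\bigvee\{[V,n+1]:V\ll U\cap U'\cap W_n\},$$
and therefore
$$U,U'\notin P_n\ \Longrightarrow\ \text{some }V\ll U\cap U'\cap W_n\text{ is not in }P_{n+1}.\tag{2}$$
Taking $U=U'$ shows that all $P_n$ equal one proper ideal $P$. Since ${\Downarrow}|P|\subseteq P$, (2) gives $|P|\in P$. By (2) again, $Y\setminus|P|$ is irreducible and meets every $W_n$. Its generic point $x$ lies in $X$, and $(P_n)=p_x$.

Under this bijection $D([U,n])$ corresponds to $U\cap X$. So $\operatorname{Spec}L\cong X$, and Lemma 3.1 finishes the proof. ∎

## 4. Realization by locally nilpotent algebras

Call a strict partial order $(B,\prec)$ *finitary* if $\{c:b\prec c\}$ is finite for every $b$. A *filter* is a nonempty upward closed $F\subseteq B$ such that for all $a,b\in F$ there is $c\in F$ with $c\prec a$ and $c\prec b$. Let $\mathcal F(B)$ be the space of filters, with basic open sets $[b]=\{F:b\in F\}$.

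The quasi-Polish case of the following lemma is a version of a presentation due to de Brecht, Pauly and Schröder [BPS].

**Lemma 4.1.** *Every quasi-Polish space is homeomorphic to $\mathcal F(B)$ for a countable finitary $B$. Every complete metric space is homeomorphic to $\mathcal F(B)$ for a finitary $B$.*

*Proof.* Let $X$ be given by (1). Put $B=\{(s,n):n\in\mathbb N,\ s\subseteq\{0,\dots,n-1\}\}$. Declare $(t,m)\prec(s,n)$ if
$$m>n,\qquad t\supseteq s,\qquad\text{and}\qquad s\in U_i\Rightarrow t\in V_i\ \text{ for all }i<n.$$
A set belongs to an open subset of $\mathcal P(\mathbb N)$ exactly when one of its finite subsets does. It follows that $\prec$ is a finitary strict order, and that $F_A=\{(s,n)\in B:s\subseteq A\}$ is a filter for each $A\in X$.

Given a filter $F$, let $A$ be the union of its first coordinates. For any finite $s\subseteq A$ and any $n$, there are $(t',m')\prec(t,m)$ in $F$ with $t\supseteq s$ and $m>n$. Then $s\in U_i$ implies $t'\in V_i$ for $i<n$. This shows both that $A\in X$ and that $F=F_A$. So $A\mapsto F_A$ is a bijection, and it matches the basic open sets.

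Now let $X$ be complete metric. By paracompactness, choose point-finite covers $\mathcal U_n$ by nonempty open sets of diameter at most $2^{-n}$. Put $B=\{(U,n):U\in\mathcal U_n\}$, with $(V,m)\prec(U,n)$ if $m>n$ and $\overline V\subseteq U$. This order is finitary, and $F_x=\{(U,n):x\in U\}$ is a filter for each $x$.

By completeness, the sets occurring in a filter $F$ have a unique common point $x$. If $x\in U\in\mathcal U_n$, then $(V,m)\prec(U,n)$ for every $(V,m)\in F$ with $m$ large. So $F=F_x$, and $[(U,n)]$ corresponds to $U$. ∎

**Theorem 4.2.** *For every field $k$ and finitary $B$ there is a locally nilpotent $k$-algebra $N$ with $\operatorname{Spec}N\cong\mathcal F(B)$. It has countable dimension if $B$ is countable. The sets $D(I)$ with $I$ finitely generated are exactly the finite unions of sets $[b]$.*

*Proof.* **The algebra.** Let $b_1,\dots,b_n$ list the elements strictly above $b$. Introduce new letters $t_{b,0},\dots,t_{b,n}$, called *$b$-letters*. By recursion on $n$, define the word
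$$w_b=t_{b,0}\,w_{b_1}\,t_{b,1}\,w_{b_2}\cdots w_{b_n}\,t_{b,n}.$$
Let $W$ be the set of nonempty factors (consecutive subwords) of the words $w_b$. Induction gives the following facts.

- (W1) The word $w_b$ contains $c$-letters if and only if $b\preceq c$. It contains each $b$-letter exactly once.
- (W2) Each occurrence of a $c$-letter in $w_b$ lies inside an occurrence of $w_c$.
- (W3) For each $f\in W$ there is a unique $\ell(f)\in B$ such that $f$ is a factor of $w_{\ell(f)}$ and contains an $\ell(f)$-letter. If $f$ contains a $c$-letter, then $\ell(f)\preceq c$.

For (W3), note that a factor of $w_b$ with no $b$-letter is a factor of some $w_{b_i}$.

Let $N$ have basis $W$. The product of two words is their concatenation if that lies in $W$, and is $0$ otherwise. This is associative because $W$ is closed under nonempty factors. By (W3), only finitely many words of $W$ can be written in a given finite set of letters. Hence $N$ is locally nilpotent.

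For a filter $F$ put
$$P_F=\operatorname{span}\{f\in W:\ell(f)\notin F\}.$$
By (W3) this is a proper ideal.

**Claim.** *If an ideal $I$ is not contained in $P_F$, then $w_c\in I+P_F$ for some $c\in F$.*

The ideal $I+P_F$ contains a nonzero element $r$ all of whose words have label $\ell$ in $F$. Let $f$ be a longest word occurring in $r$, with coefficient $\lambda$. Choose $c\in F$ with $c\prec\ell(f)$, and write $w_c=gfh$ with $f$ inside the block $w_{\ell(f)}$. Then $g$ begins with the first $c$-letter and $h$ ends with the last one.

Suppose $|f'|\le|f|$ and $gf'h\in W$. By (W1) and (W2), $gf'h$ is a prefix of $w_c$. It ends with the last $c$-letter, so it equals $w_c$, and $f'=f$. Hence $(\lambda^{-1}g)rh=w_c$, proving the claim.

**Each $P_F$ is prime.** Let $I,J\not\subseteq P_F$. By the claim and the filter property, some $w_d$ with $d\in F$ belongs to both $I+P_F$ and $J+P_F$. Choose $e'\prec e\prec d$ in $F$. The blocks $w_e$ and $w_d$ of $w_{e'}$ supply two disjoint occurrences of $w_d$. So $w_{e'}\in IJ+P_F$, and $IJ\not\subseteq P_F$.

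**Each prime $Q$ is some $P_F$.** Since $(kQ)N\subseteq Q$, the ideal $Q$ is a $k$-subspace. Put $F=\{b:w_b\notin Q\}$, an upward closed set.

Let $f\in W\setminus Q$ and $m=|w_{\ell(f)}|$. By primeness $N^mfN^m\not\subseteq Q$. So there is a word $gfh\in W\setminus Q$ with $|g|,|h|\ge m$. By (W2) it contains $w_{\ell(f)}$, whence $\ell(f)\in F$. Thus $F\ne\emptyset$ and $P_F\subseteq Q$.

If $a,b\in F$, primeness gives a word $f\in W\setminus Q$ containing disjoint occurrences of $w_a$ and $w_b$. It is longer than each of them, so $\ell(f)\prec a$ and $\ell(f)\prec b$. Thus $F$ is a filter. The claim now forces $Q=P_F$.

**The topology.** We have $w_b\notin P_F$ if and only if $b\in F$, so $F\mapsto P_F$ is a bijection. For $r\in N$, the set $\{F:r\notin P_F\}$ is the union of the $[\ell(f)]$ over the words $f$ occurring in $r$. The remaining assertions follow. ∎

*Proof of Theorem A.* The implications $4\Rightarrow3\Rightarrow1$ and $2\Rightarrow1$ are trivial. Lemma 3.1 gives $1\Rightarrow2$. Propositions 2.2 and 2.3 give $1\Rightarrow5$. Lemma 4.1 and Theorem 4.2 give $5\Rightarrow4$. ∎

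*Proof of Theorem C(2).* The maximal ideal of a local ring belongs to every nonempty closed set. With Proposition 2.3 this gives necessity.

Conversely, let $\bot\in X$ belong to every nonempty closed set. Its only neighbourhood is $X$. Since $X$ is $T_0$, the set $X\setminus\{\bot\}$ is open, hence quasi-Polish. Realize it as $\operatorname{Spec}N$ with $N$ a locally nilpotent $k$-algebra.

The unitization $R=k\oplus N$ is local with maximal ideal $N$. Its proper ideals are the $k$-algebra ideals of $N$. So $\operatorname{Spec}R$ consists of the open subspace $\operatorname{Spec}N$ and one further point whose only neighbourhood is the whole space. Thus $\operatorname{Spec}R\cong X$. ∎

*The counterexample in Theorem D.* Let $B$ be the set of finite sequences of natural numbers, with $s\prec t$ if $s$ properly extends $t$. Then $\mathcal F(B)$ is the Baire space $\mathbb N^{\mathbb N}$, and the sets $[s]$ are its cylinders. Take $k=\mathbb F_2$, $N$ from Theorem 4.2, and $R=k\oplus N$.

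Condition (a) holds because $R$ is unital. The sets $D(I)$ with $I$ finitely generated are the whole spectrum and the finite unions of cylinders. This family is closed under intersection, so (c) holds. No nonempty open subset of $\mathbb N^{\mathbb N}$ is compact, so $\operatorname{Spec}R$ is not spectral. ∎

The example also shows that the criterion attributed to Belluce in [FFJ, Fact 1.5] is false as worded there. By Theorem D, it is true if the finitely generated ideal is required to lie inside the product.

## 5. Unital rings with Hausdorff spectrum

The spectrum of a unital ring is compact. To prove Theorem C(1), we first realize $[0,1]$ and then take tensor powers and quotients.

Let $\mathbb K$ be the given field and $k$ its prime field, which is countable. In this section algebras are unital $k$-algebras, and $S\langle u,v\rangle$ denotes the free product of $S$ and $k\langle u,v\rangle$ over $k$.

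### 5.1. Making an element generate the unit ideal

**Lemma 5.1.** *Let $\mathfrak a$ be an ideal of an algebra $S$ with $\bigcap_n\mathfrak a^n=0$, for example $\mathfrak a=0$. Let $r\in S\setminus\mathfrak a$, let $\mathfrak k$ be the ideal of $S\langle u,v\rangle$ generated by $urv-1$, and put $T=S\langle u,v\rangle/\mathfrak k$.*

1. *$S$ embeds in $T$, and $su\ne us$ in $T$ for every $s\in S\setminus k$.*
2. *The ideal $\mathfrak a'=T\mathfrak aT$ satisfies $(\mathfrak a')^n\cap S=\mathfrak a^n$ and $\bigcap_n(\mathfrak a')^n=0$.*
3. *$\bigcap_n\mathfrak k^n=0$.*

*Proof.* We use a simple instance of the reduction method of Bergman's diamond lemma [Be].

Write $S=kr\oplus H$ with $\mathfrak a\subseteq H$, and take a basis of $S$ consisting of $r$ and a basis of $H$. Then $S\langle u,v\rangle$ has a basis of monomials $b_0\varepsilon_1b_1\cdots\varepsilon_mb_m$, where the $b_i$ are basis elements and $\varepsilon_i\in\{u,v\}$. Call $m$ the degree. Let $M$ be the span of the monomials with no factor $urv$.

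Define a linear map $\pi:S\langle u,v\rangle\to M$ by induction on degree. It fixes $M$, and $\pi(f\,urv\,g)=\pi(fg)$ for monomials $f,g$. Two occurrences of $urv$ never overlap. By induction, deleting either one first gives the same value as deleting both, so $\pi$ is well defined.

The map $\pi$ kills $\mathfrak k$, and $f-\pi(f)\in\mathfrak k$ for all $f$. It therefore identifies $T$ with $M$ as a vector space. Since $M$ contains everything of degree at most $1$, and $s\otimes1\ne1\otimes s$ for $s\notin k$, part 1 follows.

For part 2, let $G_n$ be the span of the products $s_0\varepsilon_1s_1\cdots\varepsilon_ms_m$ with $s_i\in\mathfrak a^{n_i}$ and $\sum n_i\ge n$, where $\mathfrak a^0=S$. This is the $n$th power of the ideal generated by $\mathfrak a$. It is spanned by those products in which each $s_i$ either lies in $H$ or equals $r$; in the latter case $n_i=0$. Such a product either lies in $M$ or has a factor $urv$, whose deletion leaves an element of $G_n$ of smaller degree. Hence $\pi(G_n)\subseteq G_n$. Under our identification, $(\mathfrak a')^n\subseteq G_n$.

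The space $G_n$ is graded, with degree-zero part $\mathfrak a^n$. This gives the first assertion of part 2. For fixed $\varepsilon_1,\dots,\varepsilon_m$, the corresponding component of $G_{(m+1)n}$ maps to zero in $(S/\mathfrak a^n)^{\otimes(m+1)}$. A nonzero tensor has nonzero image there for large $n$, because each finite-dimensional subspace of $S$ embeds in $S/\mathfrak a^n$ for large $n$. So $\bigcap G_n=0$.

For part 3, define $\theta:S\langle u,v\rangle\to T\langle u',v'\rangle$ by the inclusion on $S$ and by $u\mapsto u+u'$, $v\mapsto v+v'$. Grade the target by degree in $u',v'$. The top component of $\theta(f)$ is the top component of $f$ with its variables primed. Since $S\subseteq T$, the map $\theta$ is injective. Setting $u'=v'=0$ recovers the quotient map to $T$. So $\theta(\mathfrak k^n)$ has only components of degree at least $n$, which proves part 3. ∎

### 5.2. Paths of ideals

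Let $E$ be a finite-dimensional subspace of an algebra $A$. A pair of ideals $(\mathfrak a,\mathfrak b)$ is an *$E$-link* if
$$\mathfrak b\subseteq\mathfrak a,\qquad\bigcap_n(\mathfrak a^n+\mathfrak b)=\mathfrak b,\qquad(\mathfrak a^2+\mathfrak b)\cap E\subseteq\mathfrak b.$$
An *$E$-path* is a family $(\mathfrak p_x)_{x\in\mathbb R}$ of proper ideals, locally constant outside a finite set, such that $(\mathfrak p_x,\mathfrak p_{x-})$ and $(\mathfrak p_x,\mathfrak p_{x+})$ are $E$-links for every $x$. Here $\mathfrak p_{x-}$ and $\mathfrak p_{x+}$ are the values immediately to the left and right of $x$.

**Lemma 5.2.** *Given an $E$-path $(\mathfrak p_x)$ and a finite-dimensional $E'\subseteq A$, there is an $E'$-path $(\mathfrak q_x)$ with $\mathfrak q_x\supseteq\mathfrak p_x$ and $\mathfrak q_x\cap E=\mathfrak p_x\cap E$ for all $x$.*

*Proof.* We modify the path on disjoint small intervals on each side of each exceptional point $x$. Consider the right side; the left is symmetric. Put $\mathfrak a=\mathfrak p_x$, $\mathfrak b=\mathfrak p_{x+}$ and $\mathfrak c_j=\mathfrak a^{2^j}+\mathfrak b$. Since $E'$ is finite-dimensional, $\mathfrak c_m\cap E'\subseteq\mathfrak b$ for some $m\ge1$.

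Choose $x=x_0<x_1<\dots<x_m$ close to $x$, and replace $\mathfrak b$ by $\mathfrak c_j$ on $(x_{j-1},x_j]$ for $1\le j\le m$. Intersections with $E$ do not change, since $\mathfrak b\subseteq\mathfrak c_j\subseteq\mathfrak a^2+\mathfrak b$.

The pairs $(\mathfrak c_j,\mathfrak c_{j+1})$, $0\le j<m$, are $E'$-links because $\mathfrak c_j^2\subseteq\mathfrak c_{j+1}$. The pair $(\mathfrak c_m,\mathfrak b)$ is an $E'$-link because $\mathfrak c_m\subseteq\mathfrak a$ and by the choice of $m$. ∎

**Lemma 5.3.** *Let $(\mathfrak p_x)$ be an $E$-path in $A$, let $C$ be a compact interval, and let $r\in A$ satisfy $r\notin\mathfrak p_x$ for all $x\in C$. There is an $E$-path $(\mathfrak q_x)$ in $A\langle u,v\rangle$ with $\mathfrak q_x\cap A=\mathfrak p_x$ for all $x$, and $\mathfrak q_x=(\mathfrak p_x,\,urv-1)$ for $x\in C$.*

*Proof.* The set $\{x:r\notin\mathfrak p_x\}$ is open, since $\mathfrak p_{x\pm}\subseteq\mathfrak p_x$. Choose $c'<c<d<d'$ so that this set contains $[c,d]\supseteq C$, and so that the path is constant near $[c',c]$ and constant near $[d,d']$. Define ideals of $A\langle u,v\rangle$ by
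$$\mathfrak q_x=\begin{cases}(\mathfrak p_x,\,urv-1)&x\in[c,d],\\ (\mathfrak p_x)&x\in(c',c)\cup(d,d'),\\ (\mathfrak p_x,u,v)&\text{otherwise.}\end{cases}$$
By Lemma 5.1(1), $\mathfrak q_x\cap A=\mathfrak p_x$. We check the links.

- For $x\in(c,d)$, apply Lemma 5.1(2) with $S=A/\mathfrak p_{x\pm}$ and $\mathfrak a=\mathfrak p_x/\mathfrak p_{x\pm}$.
- For $x\notin[c',d']$, the quotient algebras are those of the original path.
- At $c$ and $d$, the nontrivial jump is the kernel of $S\langle u,v\rangle\to T$, where $S=A/\mathfrak p_x$. Its powers intersect in zero by Lemma 5.1(3).
- At $c'$ and $d'$, it is the ideal $(u,v)$ of $S\langle u,v\rangle$. Its powers intersect in zero by degree.

In the last two cases, the condition involving $E$ holds because the two ideals have the same intersection with $A$. ∎

**Proposition 5.4.** *There is an algebra $A$ with proper ideals $P_x$, $x\in\mathbb R$, such that $P_0\ne P_1$ and, for each $x$:*

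- (P1) *for every finite-dimensional $E\subseteq A$, we have $P_y\cap E\subseteq P_x$ for all $y$ near $x$;*
- (P2) *every $a\in P_x^2$ belongs to $P_y$ for all $y$ near $x$;*
- (P3) *$A/P_x$ is simple with centre $k$.*

*Proof.* Put $A_0=k[z]$, $A_{n+1}=A_n\langle u_n,v_n\rangle\langle u_n',v_n'\rangle$ and $A=\bigcup A_n$. This algebra is countable. Choose finite-dimensional subspaces $kz=E_0\subseteq E_1\subseteq\cdots$ with $E_n\subseteq A_n$ and union $A$. List all pairs $(r,C)$, where $r\in A$ and $C$ is a compact interval with rational endpoints, as $(r_n,C_n)$. Arrange that $r_n\in A_n$, allowing repetitions.

We construct $E_n$-paths $(\mathfrak p_{n,x})$ in $A_n$. Start with $\mathfrak p_{0,x}$ equal to $(z)$ for $x\le0$, to $0$ for $0<x<1$, and to $(z-1)$ for $x\ge1$. This is an $E_0$-path.

At stage $n$, suppose first that $r_n\notin k+\mathfrak p_{n,x}$ for all $x\in C_n$. Apply Lemma 5.3 to $r_n$ and $C_n$, with variables $u_n,v_n$. By Lemma 5.1(1), the commutator $r_nu_n-u_nr_n$ lies in none of the resulting ideals over $C_n$. Apply Lemma 5.3 again, to this commutator, with variables $u_n',v_n'$. The ideals over $C_n$ now contain
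$$u_n'(r_nu_n-u_nr_n)v_n'-1.\tag{3}$$
If the supposition fails, add all four new variables to every ideal instead. In both cases we have an $E_n$-path in $A_{n+1}$. Lemma 5.2 turns it into an $E_{n+1}$-path $(\mathfrak p_{n+1,x})$.

For each $x$ the ideals $\mathfrak p_{n,x}$ increase with $n$. Their union $P_x$ is a proper ideal of $A$, and
$$P_x\cap E_n=\mathfrak p_{n,x}\cap E_n\quad\text{for all }n.$$
This gives (P1). Also $z\in P_0$ and $z-1\in P_1$, so $P_0\ne P_1$.

If $a\in P_x^2$, then $a\in\mathfrak p_{n,x}^2\cap E_n$ for some $n$. The link condition gives $a\in\mathfrak p_{n,x\pm}$, which proves (P2).

Finally, let $r\notin k+P_x$. By (P1) with $E=k+kr$, there is a rational interval $C\ni x$ with $r\notin k+P_y$ for all $y\in C$. At a stage with $(r_n,C_n)=(r,C)$ the first case applies, so $P_x$ contains (3). Thus every nonscalar element of $A/P_x$ is noncentral and generates the unit ideal. This proves (P3). ∎

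### 5.3. Proof of Theorem C(1)

Let $C\subseteq[0,1]$ be nonempty and closed. We claim that every prime $Q\supseteq\bigcap_{x\in C}P_x$ equals $P_x$ for some $x\in C$.

Suppose not. Each $P_x$ is maximal, so for each $x\in C$ we can choose $a_x\in P_x^2\setminus Q$. By (P2) and compactness, there are $x_1,\dots,x_m$ such that every $P_y$, $y\in C$, contains some $a_{x_j}$. Then
$$(a_{x_1})\cdots(a_{x_m})\subseteq\bigcap_{y\in C}P_y\subseteq Q,$$
contradicting primeness. This proves the claim.

Put $R_0=A/\bigcap_{x\in[0,1]}P_x$. The map $[0,1]\to\operatorname{Spec}R_0$, $x\mapsto P_x$, is continuous by (P1), and closed and surjective by the claim. A continuous closed image of a normal $T_1$ space is normal and $T_1$. So $\operatorname{Spec}R_0$ is Hausdorff.

In a Hausdorff space, two distinct points joined by a path are joined by an arc. Since $P_0\ne P_1$, the space $\operatorname{Spec}R_0$ contains an arc, which is closed. The corresponding quotient $R_1$ has $\operatorname{Spec}R_1\cong[0,1]$, and all its prime quotients are simple with centre $k$.

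For a set $I$, let
$$R=\mathbb K\otimes_k\bigotimes_{i\in I}R_1,$$
the direct limit of the finite tensor products. For ideals $\mathfrak a,\mathfrak b$ of the $i$th factor, $\mathfrak aR$ and $\mathfrak bR$ are ideals of $R$ with product $\mathfrak a\mathfrak bR$. So each prime $Q$ of $R$ meets the $i$th factor in a prime $Q_i$. This defines a continuous map $\operatorname{Spec}R\to[0,1]^I$.

The tensor product of a simple $k$-algebra with a simple algebra of centre $k$ is simple, and directed unions of simple unital algebras are simple. Hence $\mathbb K\otimes_k\bigotimes_i(R_1/Q_i)$ is simple for every family of primes $(Q_i)$. Since the $Q_i$ are maximal, the map is bijective. Its domain is compact and its codomain is Hausdorff, so it is a homeomorphism.

Every compact Hausdorff space is a closed subspace of some cube $[0,1]^I$. It is therefore the spectrum of a quotient of $R$. ∎

## 6. An obstruction for unital rings

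*Proof of Theorem C(3).* Let $X=([0,1]\times\mathbb N)\cup\{\alpha,\beta\}$. The subspace $[0,1]\times\mathbb N$ is open and has its usual topology. Basic neighbourhoods of $\alpha$ and $\beta$ are, respectively,
$$\{\alpha\}\cup\big([0,\tfrac23)\times\{n:n\ge m\}\big),\qquad\{\beta\}\cup\big((\tfrac13,1]\times\{n:n\ge m\}\big).$$
This space is compact, $T_1$ and second countable, so it embeds in $\mathcal P(\mathbb N)$. It is the union of the Polish subspaces $[0,1]\times\mathbb N$ and $\{\alpha,\beta\}$. Every quasi-Polish subspace of $\mathcal P(\mathbb N)$ is $\mathbf\Pi^0_2$ [dB], and finite unions of $\mathbf\Pi^0_2$ sets are $\mathbf\Pi^0_2$. So $X$ is quasi-Polish. Each $I_n=[0,1]\times\{n\}$ is clopen in $X$.

Suppose $X=\operatorname{Spec}R$ with $R$ unital. Then $\alpha$ and $\beta$ are distinct maximal ideals. Choose $a\in\beta$ with $1-a\in\alpha$, and put $c=a(1-a)$. The ideals $(c^{2^j})$ form an $m$-sequence, and $D(c)\subseteq\bigcup I_n$. By Lemma 2.1, some $D(c^q)$ lies in finitely many $I_n$.

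The spectrum of $R'=R/(c^q)$ is thus a closed subspace of $X$ containing $\alpha$, $\beta$ and almost all $I_n$. Since $c$ is nilpotent in $R'$, the subring generated by $1$ and $a$ contains an idempotent $e\equiv a\pmod c$. The open set $D(e)\subseteq\operatorname{Spec}R'$ contains $\alpha$ but not $\beta$. It is compact, by Lemma 2.1 applied to the constant $m$-sequence $(e)$.

For large $n$, the set $D(e)\cap I_n$ is nonempty, open and compact, so it equals $I_n$. The points $(1,n)$, for large $n$, then form an infinite closed discrete subset of $D(e)$. This contradicts compactness. ∎

Two classification problems are not settled here. One is whether every sober compactly Choquet-complete space is the spectrum of an admissible lattice. The other is to describe the spectra of all unital rings. Theorem C(3) shows that the latter needs conditions beyond compactness, sobriety and completeness.
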